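# A pointwise proof of the Kato–Ponce inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fractional derivative of a product is bounded at every point by Hardy–Littlewood maximal functions of the factors and of their fractional derivatives. The Kato–Ponce theorem of Grafakos and Oh follows at full strength from this bound, Hölder's inequality and the scalar maximal theorem. One short argument covers Riesz and Bessel potentials, the range $r<1$, two independent Hölder pairs, infinite exponents and the weak-type endpoints.

## 1. Introduction

Let $D^s=(-\Delta)^{s/2}$ and $J^s=(1-\Delta)^{s/2}$ on $\mathbb R^n$. We write $\Lambda^s=(\kappa-\Delta)^{s/2}$, with $\kappa\in\{0,1\}$, for either operator, and $2\mathbb N=\{2,4,\dots\}$.

**Theorem 1.** *Let $1\le p_1,q_1,p_2,q_2\le\infty$ and $\frac1r=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2}$. Let $s>\max(0,\frac nr-n)$ or $s\in2\mathbb N$. If $p_1,q_1,p_2,q_2>1$, then for all $f,g\in\mathcal S(\mathbb R^n)$,*

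$$
\|\Lambda^s(fg)\|_{r}\le C\big(\|\Lambda^sf\|_{p_1}\|g\|_{q_1}+\|f\|_{p_2}\|\Lambda^sg\|_{q_2}\big). \tag{1}
$$

*If one or more of these four exponents equals $1$, then (1) holds with the $L^{r,\infty}$ quasi-norm on the left. The constant depends only on $n$, $s$ and the exponents.*

This is the main theorem of Grafakos and Oh [GO, Theorem 1], together with two cases excluded there: $r=\infty$, and the weak-type estimate with $r=1$.

### Previous proofs

For $1<r<\infty$ the inequality goes back to Kato and Ponce [KP], Christ and Weinstein [CW], and Gulisashvili and Kon [GK]. A short proof for a restricted range of indices is due to D'Ancona [D]. I know of three approaches that reach the sharp range of $s$ when $r<1$.

1. **Paraproducts.** Grafakos and Oh use the Coifman–Meyer theorem, including its quasi-Banach and weak-type forms. They also use Fourier expansions of symbols and logarithmic bounds for shifted square functions. Infinite exponents and the operator $J^s$ require separate arguments. Muscalu and Schlag [MS] independently treated $D^s$ by discretized paraproducts.

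2. **Nikol'skii representations.** Naibo and Thomson [NT] prove general product estimates in Triebel–Lizorkin spaces. To obtain Lebesgue space estimates this way, one uses the vector-valued Fefferman–Stein inequality and the square function characterization of Hardy spaces.

3. **Commutators.** Bourgain and Li [BL] settled the case $r=\infty$ by estimating the norms of dyadic commutators and summing. Oh and Wu [OW1] (see also [OW2]) extended the method to all $r\ge\frac12$, with strong type at the $L^1$ endpoints. This is the most elementary of the three approaches, but it treats a single Hölder pair, $(p_1,q_1)=(p_2,q_2)$. Benea and Zhai [BZ, Section 2] list the freedom to use two pairs as an advantage of the Coifman–Meyer approach. Section 5.2 shows that the two situations really differ.

### What is new

Let $M$ be the centered Hardy–Littlewood maximal operator, and let $M_tu=(M(|u|^t))^{1/t}$. We deduce Theorem 1 from the following inequality, which I have not found in the literature.

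**Theorem 2.** *Let $s>0$ and $t>\frac n{n+s}$, or let $s\in2\mathbb N$ and $t>0$. For $f,g\in\mathcal S(\mathbb R^n)$ put*

$$
H=M(\Lambda^sf)\,Mg+Mf\,M(\Lambda^sg).
$$

*Then*

$$
|\Lambda^s(fg)(x)|\le C_{n,s,t}\,M_tH(x)\qquad\text{for every }x\in\mathbb R^n .
$$

Sections 2–4 contain the complete proof of both theorems. Beyond elementary Fourier analysis and integration theory, the only result quoted is the Hardy–Littlewood theorem: $M$ maps $L^p$ to $L^p$ for $1<p\le\infty$, and $L^1$ to $L^{1,\infty}$.

Unlike the first two approaches, the proof uses no multiplier theorem, square function, vector-valued inequality or Hardy space. Unlike the third, it gives two Hölder pairs, and it does not separate high–low from high–high interactions. There is one family of terms to estimate, and the Lebesgue exponents enter only in the last few lines.

Each term receives two easy bounds. One holds on average and has no decay in the frequency index. The other decays geometrically but loses a power of the distance to $x$. A small power of the second bound is enough to sum the series.

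Several ingredients are borrowed.

- The subtraction of $g\Lambda^sf+f\Lambda^sg$ goes back to [KPV]. Splitting the remainder at a frequency chosen from the data is the idea of [BL].
- Letting such a splitting depend on the point is Hedberg's device [H]. It is used for interpolation inequalities in [MSh] and, through a lemma of Oru, in [BM].
- Lemma 3 is a form of the classical Plancherel–Pólya–Nikol'skii inequality [T, Chapter 1], which is also used in [NT]. We include its proof.

## 2. Elementary estimates

We use $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$. Implicit constants never depend on the functions, the points or the dyadic indices.

Since $M_t$ increases with $t$, it suffices to prove Theorem 2 for $t<1$. Put $d=n+s$ if $s\notin2\mathbb N$, and $d=2n/t$ if $s\in2\mathbb N$. In both cases $dt>n$, so we can fix $\delta>0$ with

$$
t+\delta\le1,\qquad dt\ge n+(2n+4)\delta. \tag{2}
$$

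**Kernels.** Fix a real $\varphi\in\mathcal S$ with $\hat\varphi=1$ for $|\xi|\le1$ and $\hat\varphi=0$ for $|\xi|\ge2$. For $j\in\mathbb Z$ let $\varphi_j=2^{jn}\varphi(2^j\cdot)$, except that **if $\kappa=1$ we set $\varphi_j=0$ for $j<0$**. This convention lets us treat $D^s$ and $J^s$ together. Put

$$
\psi_j=\varphi_j-\varphi_{j-1},\qquad S_ju=\varphi_j*u,\qquad Q_ju=\psi_j*u,\qquad \rho_j(z)=1+2^j|z|.
$$

For every $N$,

$$
|\varphi_j|+|\psi_j|+2^{-j}|\nabla\varphi_j|+2^{-js}|\Lambda^{s}\psi_j|+2^{js}|\Lambda^{-s}\psi_j|\lesssim_N 2^{jn}\rho_j^{-N}. \tag{3}
$$

Indeed, each term has the form $2^{jn}|\theta_j(2^j\cdot)|$ with $\theta_j$ in a bounded subset of $\mathcal S$. For the last two terms,

$$
\hat\theta_j(\xi)=(\kappa4^{-j}+|\xi|^2)^{\pm s/2}\big(\hat\varphi(\xi)-\hat\varphi(2\xi)\big),
$$

where $0\le\kappa4^{-j}\le1$ and the last factor is supported in $\frac12\le|\xi|\le2$. The exception is $\kappa=1$, $j\le0$, where $\theta_0=J^{\pm s}\varphi\in\mathcal S$ and $\theta_j=0$ for $j<0$.

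We also have

$$
|\Lambda^s\varphi_j|\lesssim2^{j(n+s)}\rho_j^{-d}. \tag{4}
$$

If $s\in2\mathbb N$, this follows by the same scaling, because $\Lambda^s$ is a differential operator. Otherwise write $\Lambda^s\varphi_j=\sum_{k\le j}\Lambda^s\psi_k$. Then (3) gives

$$
|\Lambda^s\varphi_j(z)|\lesssim\sum_{k\le j}\frac{2^{k(n+s)}}{(1+2^k|z|)^{n+s+1}}\lesssim\min(2^j,|z|^{-1})^{n+s},
$$

which is (4).

**Averages.** Let $w_j=2^{jn}\rho_j^{-n-\delta}$ and $W_ju=w_j*|u|$. The mass of $w_j$ is finite and independent of $j$. From (3) and $Q_ju=\Lambda^{-s}\psi_j*\Lambda^su$ we get, for $u\in\mathcal S$,

$$
|S_ju|+|Q_ju|+2^{-j}|\nabla S_ju|\lesssim W_ju,\qquad |Q_ju|\lesssim2^{-js}\,W_j\Lambda^su. \tag{5}
$$

Moreover, for all measurable $u$ and all $x,y$,

$$
W_jW_ju\lesssim W_ju\lesssim Mu,\qquad W_ju(y)\lesssim\rho_j(x-y)^{n+1}Mu(x). \tag{6}
$$

For the first inequality, one of $|y|$ and $|z-y|$ is at least $|z|/2$. Hence $w_j(y)w_j(z-y)\lesssim w_j(z)\big(w_j(y)+w_j(z-y)\big)$, and so $w_j*w_j\lesssim w_j$. The second follows by summing over dyadic annuli. The third follows from the second and $\rho_j(x-z)\le\rho_j(x-y)\rho_j(y-z)$.

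**Lemma 3.** *Let $0<\tau\le1$, and let $h\in\mathcal S$ satisfy $S_{j+2}h=h$. Then*

$$
|\Lambda^sh(x)|^\tau\lesssim2^{jn}\int\rho_j(x-y)^{-d\tau}\,|2^{js}h(y)|^\tau\,dy .
$$

*Proof.* We have $\Lambda^sh(x)=\int u$, where $u(y)=(\Lambda^s\varphi_{j+2})(x-y)\,h(y)$. Since $\hat u$ is supported in $|\xi|\le2^{j+4}$, Fourier inversion gives $\|u\|_\infty\lesssim2^{jn}\|u\|_1$. Therefore

$$
\|u\|_1\le\|u\|_\infty^{1-\tau}\int|u|^\tau\lesssim\big(2^{jn}\|u\|_1\big)^{1-\tau}\int|u|^\tau .
$$

As $\|u\|_1<\infty$, this gives $\|u\|_1^\tau\lesssim2^{jn(1-\tau)}\int|u|^\tau$. Now insert (4). ∎

## 3. Proof of Theorem 2

Assume $f,g\not\equiv0$. Fix $x$ and put $K=M_tH(x)$. Since $H$ is lower semicontinuous, $H(x)\le K$.

**Step 1: telescoping.** Let $P_j=\frac12(S_j+S_{j-1})=S_j-\frac12Q_j$. Then

$$
S_jf\,S_jg-S_{j-1}f\,S_{j-1}g=Q_jf\,P_jg+Q_jg\,P_jf .
$$

Define

$$
h_j(y)=Q_jf(y)\,\big(P_jg(y)-g(x)\big),
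$$

and define $\tilde h_j$ by exchanging $f$ and $g$. Apply $\Lambda^s$ to the identity above, evaluate at $x$, and sum over $j$. This gives

$$
\Lambda^s(fg)(x)=g(x)\Lambda^sf(x)+f(x)\Lambda^sg(x)+\sum_{j\in\mathbb Z}\big(\Lambda^sh_j(x)+\Lambda^s\tilde h_j(x)\big). \tag{7}
$$

The telescoping sums converge by dominated convergence on the Fourier side. Indeed, the $\hat\varphi_j$ are uniformly bounded, tend to $1$ as $j\to\infty$, and tend to $0$ off the origin as $j\to-\infty$.

The first two terms on the right of (7) are bounded by $H(x)$. By symmetry, it remains to prove

$$
\sum_j|\Lambda^sh_j(x)|\lesssim K. \tag{8}
$$

**Step 2: a bound on average.** By (5) and (6),

$$
2^{js}|h_j(y)|\lesssim W_j\Lambda^sf(y)\,\big(W_jg(y)+|g(x)|\big)\lesssim H(y)+|g(x)|\,W_j\Lambda^sf(y).
$$

Raise this to the power $t<1$ and apply $W_j$. Using Jensen's inequality on the second term, and (6), we get

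$$
W_j\big(|2^{js}h_j|^t\big)(x)\lesssim M(H^t)(x)+\big(|g(x)|\,W_jW_j\Lambda^sf(x)\big)^t\lesssim K^t. \tag{9}
$$

**Step 3: a bound with decay.** Put

$$
a=Mf(x),\qquad A=M\Lambda^sf(x),\qquad b=Mg(x),\qquad B=M\Lambda^sg(x).
$$

These numbers are positive and finite, and $Ab+aB=H(x)\le K$. Choose $m\in\mathbb Z$ with

$$
2^{ms}b\le B<2^{(m+1)s}b,
$$

and let $\varepsilon=\frac12\min(1,s)$. We claim that for all $j$ and $y$, with $\rho=\rho_j(x-y)$,

$$
2^{js}|h_j(y)|\lesssim\rho^{2n+3}\,2^{-\varepsilon|j-m|}\,K. \tag{10}
$$

We use (5) together with the following consequence of (6): $W_lu(z)\lesssim\rho^{n+1}Mu(x)$ whenever $l\le j$ and $z$ lies on the segment $[x,y]$.

If $j\le m$, then

$$
2^{js}|h_j(y)|\lesssim\rho^{2n+2}\,2^{js}ab\le\rho^{2n+2}\,2^{(j-m)s}aB,
$$

which implies (10).

If $j>m$, let $k=\lfloor(j+m)/2\rfloor$, so that $k<j$. Comparing $P_jg$ and $g$ with $S_kg$ gives

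$$
|P_jg(y)-g(x)|\le\sum_{k<l\le j}|Q_lg(y)|+|S_kg(y)-S_kg(x)|+\sum_{l>k}|Q_lg(x)|. \tag{11}
$$

The two sums are $\lesssim\rho^{n+1}2^{-ks}B\lesssim\rho^{n+1}2^{-(k-m)s}b$. Since $|x-y|\le2^{-j}\rho$, the middle term is at most

$$
|x-y|\sup_{[x,y]}|\nabla S_kg|\lesssim\rho^{n+2}\,2^{-(j-k)}b .
$$

Both $k-m$ and $j-k$ are at least $(j-m-1)/2$. Hence

$$
|P_jg(y)-g(x)|\lesssim\rho^{n+2}\,2^{-\varepsilon(j-m)}b.
$$

Multiplying by $2^{js}|Q_jf(y)|\lesssim\rho^{n+1}A$ proves (10).

**Step 4: summation.** The Fourier transform of $h_j$ is supported in $|\xi|\le2^{j+2}$, and $h_j=0$ if $\kappa=1$ and $j<0$. Thus $S_{j+2}h_j=h_j$, and Lemma 3 applies with $\tau=t+\delta$.

Write $|2^{js}h_j|^\tau=|2^{js}h_j|^\delta\,|2^{js}h_j|^t$ and bound the first factor by (10). By (2), $\rho^{-d\tau+(2n+3)\delta}\le\rho^{-n-\delta}$. Therefore, by (9),

$$
|\Lambda^sh_j(x)|^\tau\lesssim\big(2^{-\varepsilon|j-m|}K\big)^\delta\;W_j\big(|2^{js}h_j|^t\big)(x)\lesssim2^{-\varepsilon\delta|j-m|}K^\tau .
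$$

Taking $\tau$-th roots and summing over $j$ gives (8). ∎

## 4. Proof of Theorem 1

For $s>0$, the condition $s>\frac nr-n$ says that $r>\frac n{n+s}$. So under the hypotheses of Theorem 1 we can apply Theorem 2 with some $t<r$.

If all four exponents exceed $1$, the maximal theorem on $L^{r/t}$ and Hölder's inequality give

$$
\|\Lambda^s(fg)\|_r\lesssim\|M_tH\|_r\lesssim\|H\|_r\lesssim\|M\Lambda^sf\|_{p_1}\|Mg\|_{q_1}+\|Mf\|_{p_2}\|M\Lambda^sg\|_{q_2}. \tag{12}
$$

One more application of the maximal theorem gives (1).

If some exponent equals $1$, then $r\le1$, and (12) holds with every $L^p$ replaced by $L^{p,\infty}$, where $L^{\infty,\infty}=L^\infty$. This uses two standard facts, whose proofs we recall.

- $M$ is bounded on $L^{p,\infty}$ for $p=r/t\in(1,\infty)$. Indeed, the weak $(1,1)$ bound gives
$$
|\{Mu>2\lambda\}|\lesssim\lambda^{-1}\int_{|u|>\lambda}|u|\lesssim\lambda^{-p}\|u\|_{p,\infty}^p .
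$$
- $\|uv\|_{r,\infty}\lesssim\|u\|_{p,\infty}\|v\|_{q,\infty}$ when $\frac1r=\frac1p+\frac1q$. To see this, normalize both factors on the right to be $1$ and use $\{|uv|>\lambda\}\subset\{|u|>\lambda^{r/p}\}\cup\{|v|>\lambda^{r/q}\}$.

Since $\|Mu\|_{p,\infty}\lesssim\|u\|_p$ for all $1\le p\le\infty$, the weak-type estimate follows. ∎

## 5. Complements

Nothing in this section is needed for Theorems 1 and 2.

### 5.1. Strong type at the endpoints for one Hölder pair

The same argument recovers the theorem of [BL] and [OW1].

**Proposition 4.** *In Theorem 1, suppose that $(p_1,q_1)=(p_2,q_2)=(p,q)$. Then (1) holds with the $L^r$ norm on the left for all $1\le p,q\le\infty$.*

*Proof.* Let $\tau=\min(1,r)$, and choose the parameters of Section 2 with $t<\tau$. Now put

$$
a=\|f\|_p,\qquad A=\|\Lambda^sf\|_p,\qquad b=\|g\|_q,\qquad B=\|\Lambda^sg\|_q.
$$

We may assume these are positive and finite. Let $T_j(x)$ denote the term $\Lambda^sh_j(x)$ in (7). Lemma 3, Minkowski's inequality in $L^{r/\tau}$ and Hölder's inequality give

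$$
\|T_j\|_r^\tau\lesssim2^{jn}\int\rho_j(z)^{-d\tau}E_j(z)^\tau\,dz,\qquad E_j(z)=2^{js}\|Q_jf\|_p\,\|P_jg(\cdot-z)-g\|_q .
$$

By (5), Young's inequality and (11),

$$
E_j(z)\lesssim\min(Ab,\,2^{js}ab),\qquad E_j(z)\lesssim A\big(2^{-ks}B+2^k|z|\,b\big)\quad(k<j).
$$

Choosing $m$ and $k$ as in Step 3, we obtain

$$
\frac{E_j(z)}{Ab+aB}\lesssim\min\big(1,\;\rho_j(z)2^{-\varepsilon|j-m|}\big)\le\rho_j(z)^\delta\,2^{-\varepsilon\delta|j-m|}.
$$

By (2), $(d-\delta)\tau>n$, so $\sum_j\|T_j\|_r^\tau\lesssim(Ab+aB)^\tau$. Since $\|\cdot\|_r^\tau$ is subadditive, the result follows from (7), symmetry and Hölder's inequality. ∎

### 5.2. With two pairs, the weak norm is necessary in general

Take $n=3$, $s=2$, $p_1=q_2=1$ and $q_1=p_2=3$, so that $r=\frac34$. Let $v=(1+|x|^2)^{-1/2}$. Then

$$
\Delta v=-3v^5,\qquad\Delta(v^2)=(2|x|^2-6)\,v^6 .
$$

Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $f=g=\chi(\cdot/R)\,v$. As $R\to\infty$,

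$$
\|\Delta f\|_1\lesssim1,\qquad\|f\|_3\lesssim(\log R)^{1/3},\qquad\|\Delta(f^2)\|_{3/4}\gtrsim(\log R)^{4/3}.
$$

So the strong form of (1) fails for $D^2$. It also fails for $J^2$: applying it to $f(\lambda\cdot)$ and letting $\lambda\to\infty$ would give the inequality for $D^2$.

### 5.3. The range of $s$

For completeness we include the companion result [GO, Theorem 2], with essentially the examples given there.

**Proposition 5.** *If $1<p_1,q_1,p_2,q_2<\infty$, $s\le\max(0,\frac nr-n)$ and $s\notin2\mathbb N\cup\{0\}$, then (1) fails.*

*Proof.* If $s<0$, take $f=e^{i2^jx_1}\varphi$ and $g=e^{i(5-2^j)x_1}\varphi$ with $j$ large. The left side of (1) is a positive constant independent of $j$. Both functions are fixed by $Q_{j-1}+Q_j+Q_{j+1}$. By (3), applied with $|s|$, the right side is $O(2^{js})$, which tends to $0$.

If $s>0$, apply (1) to $f=g=\varphi_j$ with $j\ge0$. By (4) and scaling, $\|(\kappa4^{-j}-\Delta)^{s/2}(\varphi^2)\|_r\lesssim1$. Fatou's lemma then gives $D^s(\varphi^2)\in L^r$.

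Since $s\notin2\mathbb N$, the convolution kernel of $D^s$ equals $c|z|^{-n-s}$ away from the origin, with $c\ne0$ [G, Theorem 2.4.6]. Thus $D^s(\varphi^2)$ differs from $c\,\big((1-\chi)|\cdot|^{-n-s}\big)*\varphi^2$ by a Schwartz function. Hence $|D^s(\varphi^2)(x)|\gtrsim|x|^{-n-s}$ for large $|x|$. This is a contradiction, because $(n+s)r\le n$. ∎
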